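\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cft}{CohFT}
\newcommand{\cfts}{CohFTs}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\M}{\overline{\MM}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\Nt}{\widetilde{N}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\af}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ef}{\mathbf{e}}
\newcommand{\kf}{\mathbf{k}}
\newcommand{\pf}{\mathbf{p}}
\newcommand{\qf}{\mathbf{q}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nc}{\mathbb{C}}
\newcommand{\nz}{\mathbb{Z}}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
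\newtheorem{nota}{Notation}
\newtheorem{rem}{Remark}

\begin{document}

\title[Rank One Theories in Finite Genus]
{Double Ramification Cycles and Rank One Cohomological Field Theories
in Finite Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the normalized, rank one cohomological field theories
which are defined only up to a given genus $G$. On tautological
classes such a theory is an exponential of $\kappa$ classes and Chern
characters of the Hodge bundle, up to a correction which lies in a
finite dimensional vector space and is concentrated in the degrees
from $2G$ to $3G-3$. Every degree in this range occurs. This extends
the genus one theorem of Kabanov and Kimura to every genus, and gives
the exact range in which the Manin--Zograf formula, proved by Teleman
for theories defined in all genera, governs the intersection numbers
of a theory of finite genus.
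\end{abstract}

\maketitle

A cohomological field theory (\cft) \cite{KM} is a system of
cohomology classes on the moduli spaces of stable curves $\M_{g,n}$
which factorize along the boundary strata. One speaks of a \cft\ of
genus $G$ if the classes are given only for $g\le G$. A rank one
theory is normalized if its class on $\M_{0,3}$ is $1$. The basic
examples are
\begin{equation}
\label{Lambda}
\Lambda(\sv,\uv)=\exp\Big(\sum_{i\ge1}s_i\,\kappa_i+
\sum_{i\ge1}u_i\,\gamma_i\Big),
\end{equation}
where $\gamma_i$ is the component of degree $2i-1$ of the Chern
character of the Hodge bundle. Only $u_1,\ldots,u_G$ are visible in
genus at most $G$.

Kaufmann, Manin, and Zagier \cite{KMZ} showed that the $s_i$ are
coordinates on the space of normalized, rank one theories of genus
zero. Kabanov and Kimura \cite{KK}, using Getzler's relation
\cite{Ge}, showed that $(\sv,u_1)$ are coordinates in genus one. Their
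theorem concerns restricted theories, which record only the integrals
over tautological cycles. Manin and Zograf \cite{MZ} asked whether
\eqref{Lambda} exhausts the theories defined in all genera, and
Teleman \cite{Te} proved that it does.

Teleman's theorem leaves open the problem for $1<G<\infty$. His proof
recovers a class of degree $r$ from curves of large genus by means of
the Madsen--Weiss theorem, which describes $H^{2r}(\MM_g)$ when
$g\ge3r+1$. A theory of genus $G$ need not extend that far, and in
fact it need not extend to genus $G+1$. (For potentials of semisimple
theories in genus two, where explicit relations are available, see
\cite{Li}.)

In this paper we treat every $G$. Our main result,
Theorem~\ref{main}, says that a normalized, restricted, rank one \cft\
of genus $G$ can be written in exactly one way as
\begin{equation}
\label{our:form}
\Lambda(\sv,\uv)\otimes\big(\one+\xi_{2G}+\xi_{2G+1}+\cdots+\xi_{3G-3}\big),
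\end{equation}
where $\xi_r$ has degree $r$ and ranges freely over a finite
dimensional vector space $N^r_G$. Each of these spaces is nonzero, so
neither end of the range can be improved. Thus the description
\eqref{Lambda} is forced in degree $r$ as soon as $G\ge(r+1)/2$, and
it is forced in all degrees precisely when $G\le2$ or $G=\infty$. The
proof uses neither Teleman's theorem nor the topology of the mapping
class group. We compute $N^r_G$ when $G\le5$ and when $r\ge8(G-1)/3$.
In the remaining cases we only bound its dimension, which depends on
the unknown relations among the $\kappa$ classes on $\MM_G$.

We also describe the complete theories, which are defined on all of
the cohomology, in coordinates which are additive under tensor
product. They coincide with the restricted ones for $G\le7$. In
general they have finitely many further parameters, which occur only
in the degrees from $G+1$ to $3G-3$.

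Our method is to attach to a first order deformation of the trivial
theory the Hamiltonians of the quantum double ramification hierarchy
of Buryak and Rossi \cite{BR}. Although these are truncated at genus
$G$, two of them still commute if the degree is at most $2G-1$. We
solve this one equation in terms of free fermions. The fermionic form
of the undeformed Hamiltonians is well known \cite{OP,Du}, and the
deformation by $\lambda_1$ was studied with fermions in \cite{IR}. A
correspondence between rank one \cfts\ and quantum hierarchies of
double ramification type was suggested in \cite{BDGR}. The simplest
corrections $\xi_r$ are classes vanishing on the boundary, which were
used to deform \cfts\ in \cite{PZ}.

Section~\ref{curves} collects the tautological relations that we
need. In Section~\ref{flat} we define the theories and reduce their
classification to curves without marked points. In
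Section~\ref{fock} we prove a statement about operators on the Fock
space, and in Section~\ref{low} we apply it to deformations of degree
at most $2G-1$. The moduli spaces of restricted and of complete
theories are described in Section~\ref{moduli}.

\section{Moduli Space of Curves}
\label{curves}

\begin{nota}
Cohomology has complex coefficients, and $[n]=\{1,\ldots,n\}$. A class
in $H^{2k}(\M_{g,n})$ has \emph{degree} $k$ and \emph{dimension}
$3g-3+n-k$. Its integral $\int\alpha$ is zero unless its dimension is
zero. We put $Z_n=\{\af\in\nc^n:\sum a_i=0\}$ and denote the standard
basis of $\nc^n$ by $\ef_i$.
\end{nota}

\subsection{Tautological Classes}

Let $\G_{g,n}$ be the set of stable graphs of genus $g$ with $n$
tails. A graph $\Gamma\in\G_{g,n}$ has a gluing map
\[
\rho_\Gamma:\M_\Gamma:=\prod_{v\in V(\Gamma)}\M_{g(v),n(v)}
\longrightarrow\M_{g,n}.
\]
The map forgetting the point labeled $i$ is denoted by $\pi_i$, or by
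$\pi$. The \emph{tautological ring} $R_{g,n}\subset
H^\bullet(\M_{g,n})$ is spanned by the classes
$\rho_{\Gamma*}(\otimes_v\alpha_v)$, where the $\alpha_v$ are
monomials in the $\psi$ and $\kappa$ classes. These rings are
preserved by push forward and pull back under gluing and forgetful
maps \cite{GP}.

The classes $\gamma_i$ are tautological, they are compatible with
$\pi^*$, and $\gamma_1=\lambda_1$. Both $\kappa_i$ and $\gamma_i$ pull
back under $\rho_\Gamma$ to the sum of the same classes over the
vertices. The class $\gamma_i$ vanishes in genus less than $i$, and in
genus $i$ it is a nonzero multiple of $\lambda_i\lambda_{i-1}$
\cite{Mu,Fa}. In particular, $\gamma_g$ vanishes on the boundary of
$\M_g:=\M_{g,0}$, so that $12\lambda_1\gamma_g=\kappa_1\gamma_g$ on
$\M_g$. We have
\begin{equation}
\label{nonzero}
\int_{\M_{1,1}}\gamma_1\ne0,\qquad
\int_{\M_g}\lambda_1^{g-2}\gamma_g\ne0\quad(g\ge2),
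\end{equation}
the latter by Faber's evaluation of
$\kappa_1^{g-2}\lambda_g\lambda_{g-1}$ (see \cite{Fa}, and \cite{BS}
for a proof of his formula).

In order to treat restricted and complete theories together, we let
$A_{g,n}$ stand either for $R_{g,n}$ or for $H^\bullet(\M_{g,n})$.

\subsection{Rational Tails}

Let $g\ge1$. We denote by $J=J_{g,n}\subset A_{g,n}$ the span of the
classes $\rho_{\Gamma*}(\otimes_v\alpha_v)$, where $\alpha_v\in
A_{g(v),n(v)}$ and $\Gamma$ has no vertex of genus $g$. It is an
ideal, and it is preserved by $\pi^*$ and $\pi_*$.

For $T\subset[n]$ with $|T|\ge2$, let $\delta_T$ be the divisor of
curves with a rational tail carrying exactly the points of $T$. Put
\[
\Delta_{ij}=\sum_{T\ni i,j}\delta_T,\qquad
K_i=\psi_i-\sum_{T\ni i}\delta_T.
\]
These are the pull backs of $\delta_{\{i,j\}}$ from $\M_{g,\{i,j\}}$
and of $\psi_i$ from $\M_{g,\{i\}}$. They obey the usual relations
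between diagonals and canonical classes:
\begin{equation}
\label{diag}
\begin{gathered}
\Delta_{ij}K_j=\Delta_{ij}K_i=-\Delta_{ij}^2,\qquad
\Delta_{ij}\Delta_{jk}=\Delta_{ij}\Delta_{ik},\\
\pi_{j*}\Delta_{ij}=1,\qquad \pi_{j*}K_j=2g-2.
\end{gathered}
\end{equation}
For $g\ge2$ the class $\pi_{j*}K_j^{k+1}$ is the pull back of
$\kappa_k$ from $\M_g$. For $\af,\bb\in Z_n$ we define
\begin{align*}
\theta(\af)&=\frac12\sum_ia_i^2K_i-\sum_{i<j}a_ia_j\Delta_{ij},\\
\theta(\af,\bb)&=\theta(\af+\bb)-\theta(\af)-\theta(\bb)
=\sum_ia_ib_iK_i-\sum_{i\ne j}a_ib_j\Delta_{ij}.
\end{align*}
Over a fixed smooth curve, and for integral $\af$, the class
$\theta(\af)$ is the pull back of the theta class of the Jacobian
under the map $(x_i)\mapsto\sum a_ix_i$.

\subsection{Double Ramification Cycles}

For an integral vector $\af\in Z_n$, the double ramification cycle
$\DR_g(\af)\in R_{g,n}$ has dimension $2g-3+n$. It is equivariant
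under $S_n$, it is even in $\af$, it satisfies
$\DR_g(\af,0)=\pi^*\DR_g(\af)$, and
$\DR_g(0,\ldots,0)=(-1)^g\lambda_g$ \cite{JPPZ}. It depends
polynomially on $\af$ \cite{Pi,Sp}. We need three further facts.

First, Pixton defined a class of mixed degree in $R_{g,n}$ as a sum
over $\G_{g,n}$. Its part of degree $g$ is $\DR_g(\af)$ \cite{JPPZ},
and its parts of higher degree vanish \cite{CJ}. The graphs having a
vertex of genus $g$ contribute the exponential of
$\frac12\sum_ia_i^2\psi_i-\frac12\sum_T(\sum_{i\in T}a_i)^2\delta_T
=\theta(\af)$. Hence, for $g\ge1$ and all $\af\in Z_n$,
\begin{equation}
\label{pixton}
\DR_g(\af)-\frac{\theta(\af)^g}{g!}\in J,\qquad \theta(\af)^{g+1}\in J.
\end{equation}

Second, let $S(z)=\sinh(z/2)/(z/2)$, and let $x$ be an additional
point of weight zero. By \cite[Thm.~1]{BSSZ},
\begin{equation}
\label{psi:int}
\int\psi_x^{2g-2+n}\DR_g(0_x,\af)=
[z^{2g}]\,\frac{S(a_1z)\cdots S(a_nz)}{S(z)}.
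\end{equation}

Third, for two additional points $x,y$ consider the class on
$\M_{g,n+2}$
\[
C_{x,y}=\sum\frac{k_1\cdots k_l}{l!}\,
\DR_{g_1}(0_x,\af_I,\kf)\boxtimes\DR_{g_2}(0_y,\af_{I'},-\kf).
\]
The sum is over $I\sqcup I'=[n]$, $l\ge1$, $g_1+g_2+l-1=g$, and
positive integers $k_1,\ldots,k_l$ with sum $-\sum_{i\in I}a_i$. The
sign $\boxtimes$ denotes the push forward under the map which glues
the last $l$ points of the two curves. Then
\begin{equation}
\label{split}
C_{x,y}=C_{y,x}.
\end{equation}
Indeed, if $a_s\neq0$, then \cite[Thm.~5]{BSSZ} gives one expression
for $a_s\psi_s\DR_g(0_x,0_y,\af)$ for each point of weight zero, and
\eqref{split} is the difference of the expressions for $x$ and $y$. If
$\af=0$, then both sums are empty.

\section{Theories of Finite Genus}
\label{flat}

In this section we show that, once the genus zero part of a theory has
been removed, the marked points play no role.

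\subsection{Basic Definitions}

\begin{df}
Let $1\le G\le\infty$. A \emph{normalized, rank one \cft\ of genus
$G$}, or simply a \emph{theory}, is a collection $\Omega$ of
$S_n$-invariant linear forms on the spaces $A_{g,n}$, where $g\le G$,
$n\ge1$, and $2g-2+n>0$, which vanish on odd cohomology, take the
value $1$ on $[\M_{0,3}]$, and satisfy
\begin{equation}
\label{mult}
\Omega\big(\rho_{\Gamma*}(\otimes_v\alpha_v)\big)=\prod_v\Omega(\alpha_v).
\end{equation}
It is \emph{restricted} if $A_{g,n}=R_{g,n}$, and \emph{complete} if
$A_{g,n}=H^\bullet(\M_{g,n})$. Its part \emph{of degree $r$} is its
restriction to the classes of dimension $r$.
\end{df}

By Poincar\'e duality a complete theory is a collection of cohomology
classes, and the tensor product is the cup product. The \emph{trivial
theory} $\one$ is $\alpha\mapsto\int\alpha$. Evaluation on a
zero-dimensional stratum shows that every theory agrees with $\one$ in
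degree $0$. Any theory, restricted or complete, can be tensored with
$\Lambda=\Lambda(\sv,\uv)$ by the rule
$(\Lambda\otimes\Omega)(\alpha)=\Omega(\Lambda\alpha)$.

\begin{rem}
In genus $0$ and $1$ the ring $R_{g,n}$ is spanned by the classes of
strata, so that our restricted theories of genus one are those of
\cite{KK}. In higher genus the span of the strata is not stable under
multiplication by $\kappa$ classes, and we use the tautological ring
in its place. We omit $n=0$ because $\M_g$ is never a factor of a
boundary stratum. Including it would only add a free choice of a
linear form on the even part of each $A_{g,0}/J_{g,0}$.
\end{rem}

\begin{df}
A \emph{logarithmic theory} of genus $G$ and degree $r\ge1$ is a
collection $\ell$ of $S_n$-invariant linear forms on the same spaces,
supported on the classes of dimension $r$, such that
\begin{equation}
\label{add}
\ell\big(\rho_{\Gamma*}(\otimes_v\alpha_v)\big)=
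\sum_v\ell(\alpha_v)\prod_{w\ne v}\int\alpha_w.
\end{equation}
A collection of linear forms is \emph{flat} if it takes the same value
on $\alpha$ and on $\pi_{i*}\alpha$ whenever both values are defined.
We denote by $N^r_G$ and $\Nt^r_G$ the spaces of flat logarithmic
theories of genus $G$ and degree $r$ which are restricted and
complete, respectively.
\end{df}

For example, $\kappa_i$ and $\gamma_i$ are logarithmic, and $\gamma_i$
is flat.

\subsection{Forgetting the Marked Points}

The alternating sum in the next proof is modeled on the modified
diagonal of \cite{GS}.

\begin{prop}
\label{prop:flat}
A theory which agrees with $\one$ in genus zero is flat.
\end{prop}

\begin{proof}
Let $g\ge1$, and assume that $\Omega$ is flat in genus less than $g$.
Let $\beta=\rho_{\Gamma*}(\otimes_v\beta_v)$ be a class in genus $g$,
and let $w$ be a tail attached to a vertex of genus less than $g$.
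Then $\Omega(\pi_{w*}\beta)=\Omega(\beta)$ by \eqref{mult}. Indeed, if
this vertex stays stable we use the assumption, and otherwise it is a
factor $\M_{0,3}$ which is contracted.

Fix a label $x$, and put $\Omega'(\beta)=\Omega(\beta)-\Omega(\beta_x)$,
where $\beta_x$ is the push forward of $\beta$ to $\M_{g,\{x\}}$. By
the preceding observation,
\begin{equation}
\label{two}
\Omega'(J)=0,\qquad
\Omega'(\Delta_{ww'}\beta)=\Omega'\big(\pi_{w*}(\Delta_{ww'}\beta)\big)
\quad\text{for } w\ne x.
\end{equation}

Let $\alpha\in A_{g,n}$, and let $x\ne y$ be two of its labels. We
must prove that $\Omega'(\alpha)=\Omega'(\pi_{y*}\alpha)$. Add new
points $z_1,\ldots,z_M$, where $M=3g(3g+1)$, and put
\[
E_i=\Delta_{yz_i}-\Delta_{xz_i},\qquad c=K_x+\Delta_{xy}.
\]
Then $c-E_i=\theta(\ef_y-\ef_x,\ef_{z_i}-\ef_x)$. By \eqref{pixton},
$\theta(\af,\bb)$ is a sum of three classes whose $(g+1)^{\text{st}}$
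powers lie in $J$. Hence $\theta(\af,\bb)^{3g+1}\in J$. Polarizing in
$\bb$, we see that any product of $3g+1$ of the classes $c-E_i$ lies
in $J$, so that any product of $3g+1$ of the $E_i$ is divisible by $c$
modulo $J$. Since $c$ is pulled back from $\M_{g,2}$, we have
$c^{3g}=0$. Therefore $E_1\cdots E_M\in J$.

Multiply this product by the pull back of $\alpha$, forget $y$, and
apply $\Omega'$. The result is
\[
\sum_{T\subset[M]}(-1)^{|T|}\,\Omega'(\pi_{y*}\beta_T)=0,\qquad
\beta_T=\alpha\prod_{i\in T}\Delta_{yz_i}\prod_{i\notin T}\Delta_{xz_i}.
\]
If $T\neq\emptyset$, then \eqref{two} with $w=y$ gives
$\Omega'(\pi_{y*}\beta_T)=\Omega'(\beta_T)$. Forgetting the $z_i$ one
at a time, by \eqref{two} and \eqref{diag}, we find that this equals
$\Omega'(\alpha)$. If $T=\emptyset$, then forgetting the $z_i$ in the
same way gives
$\Omega'(\pi_{y*}\beta_\emptyset)=\Omega'(\pi_{y*}\alpha)$. The signs
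of the nonempty subsets add up to $-1$, and the claim follows.
\end{proof}

\begin{lm}
\label{lm:down}
In genus $g\ge2$ a flat collection of linear forms factors through the
push forward to $\M_g$. In particular, it vanishes in degrees greater
than $3g-3$.
\end{lm}

\begin{proof}
Let $\alpha\in A_{g,1}$. The two push forwards of $K_2\,\pi_2^*\alpha$
from $\M_{g,2}$ to $\M_{g,1}$ are $(2g-2)\alpha$ and
$\psi\,\pi^*\pi_*\alpha$. So the value on $\alpha$ depends only on
$\pi_*\alpha$.
\end{proof}

Likewise, a flat collection vanishes in positive degrees in genus
zero, and in degrees greater than $1$ in genus one.

\section{Bosons and Fermions}
\label{fock}

This section is purely algebraic. We study the first order
deformations of two commuting operators on the Fock space.

\subsection{Local Operators}

Let $f_p,f_p^*$, $p\in\nz+\frac12$, be the wedging and contracting
operators on the semi-infinite wedge space, all charges being
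included. The bosons $\phi_a=\sum_p\no{f_{p-a}f^*_p}$, $a\in\nz$,
satisfy $[\phi_a,\phi_b]=a\,\delta_{a+b,0}$. Normal ordering of bosons
moves the $\phi_a$ with $a>0$ to the right.

Let $\SC_n$ be the space of symmetric polynomial functions on $Z_n$,
with $\SC_0=\SC_1=\nc$. To $P\in\SC_n$ we associate the operator
\[
\widehat P=\frac1{n!}\sum_{\af\in Z_n\cap\nz^n}
P(\af)\,\no{\phi_{a_1}\cdots\phi_{a_n}}.
\]
Let $\LL$ be the span of these operators. Normally ordered expansions
are unique, so that $\LL\cong\bigoplus_n\SC_n$. The \emph{order} of a
nonzero element of $\LL$ is the largest $n$ for which its component in
$\SC_n$ is nonzero, and this component is its \emph{symbol}. By Wick's
theorem, the coefficient function of a product $\widehat P\widehat Q$
at $\af\in Z_n\cap\nz^n$ is
\begin{equation}
\label{wick}
\sum_{I\sqcup I'=[n]}\ \sum_{l\ge0}\ \sum_{k_1,\ldots,k_l>0}
\frac{k_1\cdots k_l}{l!}\,P(\af_I,\kf)\,Q(\af_{I'},-\kf),
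\end{equation}
where only the terms in which $P$ and $Q$ are defined are kept. The
terms with $l=0$ cancel in a commutator.

Let $\FF_k$ be the space of polynomial functions $w(\pf,\qf)$ on the
hyperplane $\sum p_i=\sum q_i$ in $\nc^{2k}$ which are skew-symmetric
in $\pf$ and in $\qf$. We identify $w$ with the operator
\[
\sum w(\pf,\qf)\,\no{f_{p_1}f^*_{q_1}\cdots f_{p_k}f^*_{q_k}},
\]
the sum being over the points of the hyperplane with coordinates in
$\nz+\frac12$.

\begin{lm}
\label{lm:bf}
$\LL=\bigoplus_{k\ge0}\FF_k$.
\end{lm}

\begin{proof}
Consider the fields $\phi(z)=\sum\phi_az^{-a-1}$,
$f(z)=\sum f_pz^{p-1/2}$, and $f^*(z)=\sum f_p^*z^{-p-1/2}$. By the
boson-fermion correspondence \cite[Ch.~5]{Kac}, the vertex algebra
generated by $\phi$ is the charge zero part of the one generated by
$f$ and $f^*$. So the normally ordered monomials in the derivatives of
$\phi$ span the same graded space of fields as the normally ordered
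monomials of charge zero in the derivatives of $f$ and $f^*$. Take in
each field the coefficient which preserves the energy. On one side we
get the symmetrizations of the functions $\prod\binom{-a_i-1}{m_i}$,
which span the $\SC_n$. On the other side we get the
skew-symmetrizations of
$\prod\binom{p_i-1/2}{m_i}\binom{-q_i-1/2}{m'_i}$, which span the
$\FF_k$. The sum is direct since fermionic normally ordered expansions
are also unique.
\end{proof}

For $d\ge-1$ put $H_d=\frac1{(d+1)!}\sum_pp^{d+1}\no{f_pf_p^*}$. These
operators commute. The vertex operator formula for $f(z)f^*(w)$ gives
their bosonic form (see \cite{OP,Du}):
\begin{equation}
\label{Hd}
H_d=\sum_{n\ge1}\widehat h_{d,n},\qquad
h_{d,n}(\af)=[z^{d+2-n}]\,\frac{S(a_1z)\cdots S(a_nz)}{S(z)}.
\end{equation}
Thus $H_d$ has order $d+2$ and symbol $1$. The commutator with $H_d$
preserves each $\FF_k$, and acts on it as multiplication by
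$\varepsilon_{d+1}/(d+1)!$, where
$\varepsilon_j=\sum p_i^j-\sum q_i^j$.

\subsection{Symbols of Commutators}

Define $D:\SC_m\to\SC_{m+1}$ by
\[
(DX)(\af)=\sum_{i<j}(a_i+a_j)\,X(a_i+a_j,\af_{[m+1]\setminus\{i,j\}}).
\]
If $Y\in\LL$ has order $m\geq1$ and symbol $X$, then \eqref{wick}
shows that $[H_1,Y]$ has order at most $m+1$, and that its component
in $\SC_{m+1}$ is $-DX$. The next lemma is a version of the uniqueness
of the standard form of a Hamiltonian in \cite{DLYZ,BDGR}.

\begin{lm}
\label{lm:D}
If $X\in\SC_m$ and $DX$ is divisible by $a_{m+1}^2$, then $X$ is
constant.
\end{lm}

\begin{proof}
Since $D$ is homogeneous, we may take $X$ homogeneous of degree $d>0$.
We show that $X=0$ by induction on $m$, the case $m=1$ being clear.
The terms of $(DX)(\af,0)$ with $j=m+1$ add up to
$\sum_ia_iX(\af)=0$. So $D$ commutes with setting the last variable
equal to zero. By induction, $X$ lies in the subspace $\SC_m^0$ of
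functions which vanish on all the hyperplanes $a_i=0$. Note that
$\SC_1^0=0$ and $D\SC^0_m\subset\SC^0_{m+1}$.

For $m\ge2$ put $\partial X=(X/a_m)|_{a_m=0}$. This lies in
$\SC^0_{m-1}$. For $m\ge3$ the reason is that $X$ is divisible by
$a_1\cdots a_m$, and for $m=2$ that $X$ is even. We claim that
\begin{equation}
\label{sl2}
\partial DX=D\partial X+(m-1+d)X.
\end{equation}
To see this, evaluate $DX$ at $(\af-t\ef_1,t)$, where $\af\in Z_m$,
and take the coefficient of $t$. The terms with $j\le m$ give
$D\partial X$. The other terms are
\[
\sum_{i=1}^m(a_i-t\delta_{i,1}+t)\,X(\af+t\ef_i-t\ef_1),
\]
and they give $(m-1)X+dX$ by Euler's formula, because
$\sum_ia_i(\ef_i-\ef_1)=\af$.

Suppose that $X\neq0$, and let $k$ be maximal with $\partial^kX\ne0$.
Applying \eqref{sl2} to $X,\partial X,\ldots,\partial^kX$, we find
that $\partial^{k+1}DX$ is a positive multiple of $\partial^kX$. This
contradicts the hypothesis $\partial DX=0$.
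\end{proof}

\subsection{Deformations of the Commuting Pair}

\begin{prop}
\label{prop:rigid}
Let $W,W'\in\LL$ satisfy $[H_2,W]=[H_1,W']$. Suppose that $W$ does not
involve $\phi_0$, that it has order $n$, and that its symbol is
divisible by $a_n^2$. Then $n\le2$.
\end{prop}

\begin{proof}
We first locate the class of $W$ in the quotient
\[
\LL/[H_1,\LL]=\bigoplus_k\overline\FF_k,\qquad
\overline\FF_k=\FF_k/\varepsilon_2\FF_k.
\]
The components $w_k,w'_k\in\FF_k$ of $W,W'$ satisfy
$\varepsilon_3w_k=3\varepsilon_2w'_k$. Let $k\ge3$. On the hyperplane
$\varepsilon_1=0$ the quadratic form $\varepsilon_2$ has rank
$2k-2\ge4$, so it is irreducible. It does not divide $\varepsilon_3$,
as one sees at $\pf=-\qf=(2,-1,-1,0,\ldots,0)$. Hence
$w_k\in\varepsilon_2\FF_k$, and the class of $W$ lies in
$\overline\FF_0\oplus\overline\FF_1\oplus\overline\FF_2$.

Let $\tau$ be the conjugation by the shift operator which sends
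$f_p,f_p^*$ to $f_{p-1},f_{p-1}^*$. It sends $\phi_0$ to $\phi_0+1$
and fixes the other bosons, so it preserves $\LL$ and fixes $W$. It
preserves $[H_1,\LL]$, because $\tau H_1-H_1$ is a combination of
$H_0$, $\phi_0$, and $1$, which commute with $\LL$. Finally, it acts
on $\FF_k$ by adding $1$ to all the variables, up to terms in the
$\FF_j$ with $j<k$ which come from restoring the normal order.

For $k=2$ we use the coordinates $t=p_1+p_2$, $x=p_1-p_2$, and
$y=q_1-q_2$. Then $\FF_2=xy\,\nc[t,x^2,y^2]$ and
$\varepsilon_2=(x^2-y^2)/2$. Setting $y=x$ identifies $\overline\FF_2$
with $x^2\nc[t,x^2]$. The component of $W$ in this space is invariant
under $t\mapsto t+2$, so it lies in $x^2\nc[x^2]$. Now consider, for
$j\ge1$, the $\tau$-invariant operator
\[
B_j=\sum_aa^{2j}\no{\phi_a\phi_{-a}}\in\FF_0\oplus\FF_1\oplus\FF_2.
\]
Its component in $\FF_2$ is
$\frac12\big((p_1-q_1)^{2j}-(p_1-q_2)^{2j}\big)$, whose image in
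$\overline\FF_2$ is $-x^{2j}/2$. So for a suitable linear combination
$B$ of the $B_j$, the class of $W-B$ lies in
$\overline\FF_0\oplus\overline\FF_1=\nc\oplus\nc[p]$. It is
$\tau$-invariant, so its component in $\nc[p]$ is constant, that is, a
multiple of $\phi_0$. We conclude that there is a $Y\in\LL$ such that
$W-[H_1,Y]$ has order at most $2$.

Suppose that $n\ge3$. Choose such a $Y$ of least order $m$, and let
$X$ be its symbol. Then $m+1\ge n$. The function $-DX$ is the symbol
of $W$ if $m+1=n$, and it is zero otherwise. In both cases
Lemma~\ref{lm:D} shows that $X$ is a constant $c$. Then $Y-cH_{m-2}$
has the same commutator with $H_1$ and has smaller order, which is a
contradiction.
\end{proof}

\section{Logarithmic Theories of Low Degree}
\label{low}

In this section $G$ is finite, $A_{g,n}=R_{g,n}$, and $\ell\in N^r_G$.
We evaluate $\ell$ on double ramification cycles and check that the
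resulting operators satisfy the hypotheses of
Prop.~\ref{prop:rigid}.

\subsection{The First Nonzero Genus}

\begin{lm}
\label{lm:first}
Suppose that $g\ge2$ is the least genus in which $\ell$ is nonzero,
and put $n=r+3-2g$. Then $n\ge2$, and the polynomial
$P(\af)=\ell(\DR_g(\af))$ in $\SC_n$ is nonzero, homogeneous of degree
$2g$, and divisible by $a_n^2$.
\end{lm}

\begin{proof}
By \eqref{add}, $\ell$ vanishes on $J$ in genus $g$. Hence
$\ell(\DR_g(\af))=\ell(\theta(\af)^g)/g!$ by \eqref{pixton}.

Suppose that this vanishes for all $m\geq1$ and all $\af\in Z_m$. We
claim that then $\ell(\mu\,\theta(\af)^g)=0$ for every monomial $\mu$
in the classes $K_i$ and $\Delta_{ij}$. We use induction on the degree
of $\mu$, for all $m$ at once. We may assume $m\ge2$, since
$\theta(0)=0$. If $\Delta_{ij}$ divides $\mu$, then \eqref{diag} gives
\[
\mu\,\theta(\af)^g=\pm\Delta_{ij}\,\pi_j^*\big(\mu'\,\theta(\af')^g\big),
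\]
where $\mu'$ has smaller degree and $\af'$ is obtained by merging
$a_j$ into $a_i$. The claim follows by forgetting $j$.

It remains to show that the polynomials
$F_s(\af)=\ell(K_s\mu'\theta(\af)^g)$, $s\in[m]$, vanish when $\mu'$
has degree one less than $\mu$. Add a point $t$ with $a_t=0$.
Differentiating the second relation in \eqref{pixton} in the direction
$\ef_s-\ef_t$, we get
\[
\theta(\af)^g\Big(a_sK_s-\sum_{i\ne s}a_i\Delta_{is}
+\sum_ia_i\Delta_{it}\Big)\in J,
\]
where $i$ runs over $[m]$. Multiply by $\mu'K_t$, forget $t$, and
apply $\ell$. The terms with $\Delta_{is}$ vanish by the previous
case, and we are left with
\[
(2g-2)\,a_sF_s+\sum_ia_iF_i=0.
\]
Summing over $s$ gives $\sum_ia_iF_i=0$. Hence $F_s=0$, which proves
the claim.

Now take $\af=(1,\ldots,1,-g,0,\ldots,0)$, with $g$ ones, and
$\mu=K_{g+1}\prod_{j\ge1}K_{g+1+j}^{k_j+1}$. The Abel--Jacobi map from
the $g^{\text{th}}$ power of a curve to its Jacobian has degree $g!$.
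So the push forward of $\mu\,\theta(\af)^g$ to $\M_g$ is
$(2g-2)(g!)^2\prod_j\kappa_{k_j}$. These classes together with
$J_{g,0}=\pi_*J_{g,1}$ span $R_{g,0}$. By Lemma~\ref{lm:down}, $\ell$
vanishes in genus $g$, contrary to the hypothesis.

Thus $\ell(\theta(\af)^g)$ is a nonzero polynomial on some $Z_m$. Here
$m\ge2$, and $m=n$ for reasons of dimension. It is clearly homogeneous
of degree $2g$. Finally, let $a_n=0$ and $\bb=\ef_n-\ef_1$. Then
\[
\theta(\af+t\bb)^g=\theta(\af)^g+
g\,t\,\theta(\af)^{g-1}\theta(\af,\bb)+O(t^2).
\]
The class $\theta(\af)$ is a pull back under $\pi_n$, and
$\pi_{n*}\theta(\af,\bb)=-\sum_ia_i=0$. So $\pi_{n*}$ annihilates the
first two terms, and $P$ is divisible by $a_n^2$ since $\ell$ is flat.
\end{proof}

\subsection{The Truncated Hamiltonians}

For $d=1,2$ we define, following \cite{BR},
\[
W_d=\sum_{g\le G}\widehat w_{d,g}\in\LL,\qquad
w_{d,g}(\af)=\ell\big(\psi_x^d\DR_g(0_x,\af)\big).
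\]
Here $\af\in Z_n$ with $n=r+d+2-2g$, and only the terms with $n\ge1$
are included. By \eqref{psi:int} and \eqref{Hd}, the same construction
applied to the trivial theory, with $r=0$ and in all genera, gives
$H_d$. The following lemma is the only place where the bound on $r$ is
used.

\begin{lm}
\label{lm:comm}
If $r\le2G-1$, then $[H_2,W_1]=[H_1,W_2]$.
\end{lm}

\begin{proof}
Expand $U=[H_1,W_2]+[W_1,H_2]$ by \eqref{wick}. A term in which
components of genera $g_1$ and $g_2$ are joined by $l\ge1$
contractions contains $n=r+5-2g$ bosons, where $g=g_1+g_2+l-1$. If
$g\le G$, then no such term is affected by the truncation. By
\eqref{add}, the component of $U$ in $\SC_n$ is then
\[
\ell\big(\psi_x\psi_y^2\,(C_{x,y}-C_{y,x})\big),
\]
which vanishes by \eqref{split}. If $g>G$, then $n\le r+3-2G\le2$.
Therefore $U$ has order at most $2$.

Transposition with respect to the standard basis of the wedge space is
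an anti-automorphism which exchanges $\phi_a$ and $\phi_{-a}$. It
fixes $H_d$ and $W_d$, because their coefficients are even functions
of $\af$. So it sends $U$ to $-U$. But it also fixes every element of
$\LL$ of order at most $2$. Hence $U=0$.
\end{proof}

\begin{thm}
\label{thm:low}
Let $1\le r\le2G-1$. Then $N^r_G=0$ if $r$ is even, and
$N^r_G=\nc\,\gamma_i\ne0$ if $r=2i-1$.
\end{thm}

\begin{proof}
By \eqref{nonzero}, $\gamma_i$ is nonzero as a restricted theory, and
$i$ is the least genus in which it is nonzero. Let $\ell\in N^r_G$. If
$r\ge2$, then $\ell$ vanishes in genus $0$ and $1$ by flatness. If
$r=1$, we arrange this by subtracting a multiple of $\gamma_1$.

Suppose that $\ell\ne0$, and let $g$, $n$, and $P$ be as in
Lemma~\ref{lm:first}. The functions $w_{1,h}$ vanish for $h<g$. For
$h\ge g$ the dilaton equation and flatness give
\[
w_{1,h}(\af)=(r+1)\,\ell(\DR_h(\af)).
\]
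If some $a_i$ is zero, then $\DR_h(\af)$ is a pull back under $\pi_i$,
so this vanishes by Lemma~\ref{lm:down}. Thus $W_1$ does not involve
$\phi_0$. It has order $n$ and symbol $(r+1)P$. By Lemmas
\ref{lm:first} and \ref{lm:comm} and Prop.~\ref{prop:rigid}, we have
$n=2$, that is,
\begin{equation}
\label{rg}
r=2g-1.
\end{equation}
So $P$ is a nonzero multiple of $a_1^{2g}$. The same is true of the
polynomial attached to $\gamma_g$. By Lemma~\ref{lm:first}, some
difference $\ell-c\,\gamma_g$ vanishes in genus at most $g$. If it
were nonzero, then \eqref{rg} would hold for a larger value of $g$,
which is impossible.
\end{proof}

\section{The Moduli Space of Theories of Genus $G$}
\label{moduli}

We now assemble the classification. Unless stated otherwise, $G$ is
finite and $\uv=(u_1,\ldots,u_G)$. We write $p(e)$ for the number of
partitions of $e$, with $p(e)=0$ for $e<0$. We shall use the theorem
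of \cite{KMZ} that in genus zero every theory agrees with
$\Lambda(\sv,0)$ for a unique $\sv$.

\subsection{Restricted Theories}

\begin{thm}
\label{main}
The normalized, restricted, rank one \cfts\ of genus $G$ are exactly
the theories
\[
\Lambda(\sv,\uv)\otimes(\one+\xi),\qquad
\xi\in\bigoplus_{r=2G}^{3G-3}N^r_G,
\]
and the parameters $(\sv,\uv,\xi)$ are uniquely determined. For every
$r$ with $2G\le r\le3G-3$ one has
\begin{equation}
\label{bounds}
1\le\dim N^r_G\le\sum_{g=2}^Gp(3g-3-r).
\end{equation}
In particular, $(\sv,\uv)$ are coordinates on the whole moduli space
if and only if $G\le2$.
\end{thm}

\begin{proof}
Let $\Omega$ be a restricted theory. After tensoring with a unique
$\Lambda(-\sv,0)$ it is trivial in genus zero, and hence flat by
Prop.~\ref{prop:flat}. Suppose that it agrees with $\one$ in degrees
less than $r$, where $1\le r\le2G-1$. By \eqref{mult}, its part of
degree $r$ belongs to $N^r_G$. By Theorem~\ref{thm:low}, this part is
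zero if $r$ is even, and equals $u_i\gamma_i$ for a unique $u_i$ if
$r=2i-1$. We remove it by tensoring with $\exp(-u_i\gamma_i)$, which
preserves flatness and the lower degrees. So there is a unique
$(\sv,\uv)$ such that $\Omega=\Lambda(\sv,\uv)\otimes(\one+\xi)$ with
$\xi$ flat and concentrated in degrees at least $2G$.

By Lemma~\ref{lm:down} and the sentence following it, a flat
collection $\xi$ in these degrees vanishes in degrees greater than
$3G-3$, and it vanishes in genus $g$ unless $3g-3\ge2G$. The last
inequality implies $2g>G$. A graph of genus at most $G$ therefore has
at most one vertex at which $\xi$ can be nonzero. It follows that
\eqref{mult} for $\one+\xi$ is equivalent to \eqref{add} for $\xi$.
This proves the first assertion.

Let $2G\le r\le3G-3$ and $j=r-2G+1$, so that $1\le j\le G-2$. The
class $\lambda_1^j\gamma_G$ is compatible with $\pi^*$. It vanishes in
genus less than $G$ and on all strata without a vertex of genus $G$.
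On any other stratum it is pulled back from that vertex. So it defines
an element of $N^r_G$, which is nonzero by \eqref{nonzero}.

For the upper bound, filter $N^r_G$ by the least genus in which an
element is nonzero. This genus is at least $2$. An element which
vanishes in genus less than $g$ is given in genus $g$ by a linear form
on the part of $R_{g,0}/J_{g,0}$ of degree $3g-3-r$, and this part is
spanned by the monomials in the $\kappa$ classes.
\end{proof}

For $G=1$ this is the theorem of Kabanov and Kimura. Recall that the
potentials of a theory are
$\Phi_g(x)=\sum_{n\geq1}\Omega([\M_{g,n}])\,x^n/n!$.

\begin{crl}
A restricted theory of genus $G$ agrees with $\Lambda(\sv,\uv)$ in
every genus $g$ such that $3g-3<2G$. For these $g$ its potential
$\Phi_g$ is the generating function for the intersection numbers of
the $\kappa$ and $\gamma$ classes. A restricted theory defined in all
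genera equals $\Lambda(\sv,\uv)$ for unique infinite sequences $\sv$
and $\uv$.
\end{crl}

\begin{proof}
We saw that $\xi$ vanishes in these genera. By uniqueness, the
parameters $s_i$ and $u_i$ of the successive truncations of a theory
agree.
\end{proof}

\subsection{Complete Theories}

From here on we use known results on the cohomology of $\MM_g$. They
enter through the following lemma.

\begin{lm}
\label{lm:extend}
Let $g\ge2$ and $e=3g-3-r$. The kernel of the truncation
$\Nt^r_g\to\Nt^r_{g-1}$ is dual to the image of $H^{2e}(\M_g)$ in
$H^{2e}(\MM_g)$. The truncation is surjective if $H^{2e-1}(\MM_g)=0$.
\end{lm}

\begin{proof}
Regard $\ell\in\Nt^r_{g-1}$ as a collection of cohomology classes. If
$\Gamma\in\G_{g,0}$ has an edge, then all its vertices have genus less
than $g$, and we have the invariant class
$\ell_\Gamma=\sum_v\ell_{g(v),n(v)}$ on $\M_\Gamma$. We claim that the
extensions of $\ell$ to genus $g$ correspond to the classes $\nu\in
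H^{2r}(\M_g)$ with $\rho_\Gamma^*\nu=\ell_\Gamma$ for all graphs with
one edge. An extension gives such a class by Lemma~\ref{lm:down}.
Conversely, pull $\nu$ back to the spaces $\M_{g,n}$. For
$\Gamma\in\G_{g,n}$ the map $\M_\Gamma\to\M_g$ forgets some points,
drops some factors of genus zero, and then applies a gluing map. So
\eqref{add} follows from the flatness of $\ell$.

For $\ell=0$ these classes form the dual of the degree $e$ part of
$H^\bullet(\M_g)/J_{g,0}$, and $J_{g,0}$ is the kernel of the
restriction to $\MM_g$ \cite{De}. In general, the $\ell_\Gamma$ agree
on the strata of codimension two. So they form a cocycle in the second
term of the complex
\[
H^{2r}(\M_g)\to
\bigoplus_{|E(\Gamma)|=1}H^{2r}(\M_\Gamma)^{\operatorname{Aut}\Gamma}\to
\bigoplus_{|E(\Gamma)|=2}
\big(H^{2r}(\M_\Gamma)\otimes\det E(\Gamma)\big)^{\operatorname{Aut}\Gamma}.
\]
This is the beginning of a row of Deligne's weight spectral sequence,
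and its middle cohomology is
$\operatorname{Gr}^W_{2r}H_c^{2r+1}(\MM_g)$ \cite{De}. The space
$H_c^{2r+1}(\MM_g)$ is dual to $H^{2e-1}(\MM_g)$.
\end{proof}

\begin{thm}
\label{thm:complete}
The normalized, complete, rank one \cfts\ of genus $G$ are exactly the
theories
\[
\Lambda(\sv,\uv)\,\exp(\nu_{G+1}+\cdots+\nu_{3G-3}),\qquad
\nu_r\in\Nt^r_G,
\]
where $\nu_r$ is orthogonal to all tautological classes if
$r\le2G-1$. The parameters are uniquely determined, the spaces
$\Nt^r_G$ are finite dimensional, and the tensor product adds the
parameters.
\end{thm}

\begin{proof}
After tensoring with a unique $\Lambda(-\sv,0)$, a complete theory is
flat. Its logarithm is then a sum of elements $\ell_r\in\Nt^r_G$, and
conversely the exponential of such a sum is a theory. By
Lemma~\ref{lm:down} these spaces are finite dimensional, and they
vanish for $r>\max(1,3G-3)$. Put $\nu_r=\ell_r$, except that for
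$r=2i-1\le2G-1$ we put $\nu_r=\ell_r-u_i\gamma_i$. By
Theorem~\ref{thm:low}, there is a unique choice of $\uv$ for which the
$\nu_r$ with $r\le2G-1$ are orthogonal to the tautological classes.

It remains to see that $\nu_r=0$ for $r\le G$. For $g\ge2$ one has
$H^k(\MM_g)=0$ when $k\ge4g-5$ \cite{Ha,CFP,MSS}. If $g>G\ge r$, then
$2(3g-3-r)-1\ge4g-5$. By Lemma~\ref{lm:extend}, $\nu_r$ extends to a
flat logarithmic theory in all genera. Teleman's theorem \cite{Te}
says that every flat, complete theory defined in all genera has the
form $\Lambda(0,\uv')$. Applied to $\exp(\nu_r)$, it shows that
$\nu_r$ is zero or a multiple of some $\gamma_i$ with $i\le G$. By
\eqref{nonzero} the multiple is zero.
\end{proof}

\begin{rem}
One cannot replace $G+1$ by $2G$ in this theorem. The bielliptic locus
in $\M_{12}$ has dimension $22$, and its class is not tautological on
$\MM_{12}$ \cite{vZ}. So there is a linear form which is nonzero on it
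and vanishes on $R_{12,0}+J_{12,0}$. For $G=12$ this is a nonzero
$\nu_r$ with $r=2G-2$. In the same way, the classes of \cite{ACC} show
that for every $G\ge16$ there are distinct complete theories with the
same restriction to tautological classes.
\end{rem}

\subsection{Explicit Coordinates}

We end with the cases in which the additional parameters can be
counted exactly.

\begin{thm}
\label{thm:explicit}
\begin{enumerate}
\item If $G\ge2$ and $3r\ge8(G-1)$, then $\Nt^r_G\cong N^r_G$ and
\[
\dim N^r_G=\sum_{g=2}^Gp(3g-3-r).
\]
\item If $G\le7$, then every restricted theory comes from a unique
complete one, and the tensor product adds the coordinates
$(\sv,\uv,\xi)$.
\item If $G\le5$, then every theory, restricted or complete, has a
unique expression
\[
\exp\Big(\sum_{i\ge1}s_i\,\kappa_i+\sum_{i=1}^Gu_i\,\gamma_i+
\sum_{j=1}^{G-2}v_j\,\lambda_1^j\gamma_G\Big).
\]
\end{enumerate}
\end{thm}

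\begin{proof}
(1) For $k\le(2g-2)/3$ the monomials in the $\kappa$ classes form a
basis of $H^k(\MM_g)$ \cite{MW,Bo}. For $2\le g\le G$ and $e=3g-3-r$,
the hypothesis gives $2e\le(2g-2)/3$. Also $\Nt^r_1=0$. By
Lemma~\ref{lm:extend}, $\Nt^r_G$ has the stated dimension, and each of
its nonzero elements is nonzero on a monomial in the $\kappa$ classes
in the least genus where it does not vanish. So $\Nt^r_G\to N^r_G$ is
injective. It is surjective by the upper bound in \eqref{bounds},
whose proof applies to every $r\ge2$.

(2) For $2\le g\le7$ all the cohomology of $\M_g$, and of the factors
of its boundary divisors, is tautological \cite{CL}. So an element of
$N^r_G$ is represented by unique classes on $\M_{1,1}$ and on the
$\M_g$, and these classes satisfy the boundary condition in the proof
of Lemma~\ref{lm:extend}. Hence $\Nt^r_G\cong N^r_G$ for all $r$. In
Theorem~\ref{thm:complete} the sum $\nu=\sum\nu_r$ is then
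concentrated in degrees at least $2G$. Its square vanishes, so
$\exp\nu=\one+\nu$, and we compare with Theorem~\ref{main}.

(3) For $G\le2$ this follows from (2) and Theorem~\ref{main}. Let
$3\le G\le5$ and $r\ge2G$. Then $r>3G-6$, so that $\Nt^r_{G-1}=0$. In
these genera the tautological ring of $\MM_G$ is generated by
$\kappa_1$ \cite{Fa}. By Lemma~\ref{lm:extend} and (2), $N^r_G$ has
dimension at most one. It is therefore spanned by
$\lambda_1^{r-2G+1}\gamma_G$.
\end{proof}

\begin{rem}
The first new parameter is the coefficient of $\lambda_1\gamma_3$ in
genus three. By Theorem~\ref{thm:low} it does not extend to genus
four, so Lemma~\ref{lm:extend} forces $H^5(\MM_4)\ne0$. This agrees
with Tommasi's computation of the cohomology of $\MM_4$ \cite{To}.
\end{rem}

\begin{rem}
For $G\ge6$ and $2G\le r<8(G-1)/3$ we do not know the dimension of
$N^r_G$ beyond \eqref{bounds}. The elements which vanish below genus
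$G$ form the dual of a graded piece of $R_{G,0}/J_{G,0}$, and the
structure of this ring is an open problem for large $G$.
\end{rem}

\end{document}
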